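\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mso}{\textsc{mso}}
\newcommand{\bang}{{!}}
\newcommand{\code}{\operatorname{code}}

\title{Folding with finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk introduced a system of combinators in which fold is controlled by a type constructor $\bang$, and stated that it derives exactly the polyregular functions. We show that this statement needs a side condition: the system as printed derives a function of exponential growth. The cause is one particular nesting of fold and map. We prove the theorem for all derivations that avoid this nesting, by an argument that is simpler than the original one. The only induction invariant is polyregularity itself. Fold is handled by two observations: its transition function preserves a finite equivalence, and the elements that it creates can be named by terms of bounded depth.
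\end{abstract}

\section{Introduction}

This paper is about describing the polyregular functions using iteration. These are string-to-string functions of polynomial growth, a typical example being
\[
123 \quad\mapsto\quad \underline{1}23\,1\underline{2}3\,12\underline{3}.
\]
They can be defined by pebble transducers, by for-programs, by combinators~\cite{polyregular}, or by \mso\ interpretations~\cite{bkl}.

\paragraph{The fold combinator.}
Fold runs an automaton, whose states may be arbitrary data, along a list. Without restrictions, it leads far beyond the polyregular functions. Boja\'nczyk~\cite{folding} restricts it using a type constructor $\bang$, in the tradition of safe recursion~\cite{bc} and parsimonious types~\cite{mazza}: the input list must carry more applications of $\bang$ than any part of the state. The main theorem of~\cite[Section~5]{folding} says that a function between list types is polyregular if and only if it is \emph{weakly derivable} in the resulting system.

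\paragraph{A correction.}
We cannot prove that statement verbatim, because its soundness half is false.\footnote{All our references to~\cite{folding} are to the arXiv version.} A fold applied to the empty list returns its initial state, and so it can make something out of nothing. Under a map, this doubles a list, and another fold can iterate the doubling (Proposition~\ref{prop:counter}).

Theorem~\ref{thm:main} shows that this is the only obstruction. We keep all types, primes and combinators, and exclude one pattern: a fold with a nonempty initial state, under a map, inside the transition function of another fold. Soundness is proved for all other derivations. Completeness is proved in full, and even without using map.

\paragraph{A simpler proof.}
The soundness argument in~\cite{folding} introduces graded \mso\ interpretations, which satisfy a continuity condition on quantifier-free and \mso\ theories at every grade. This invariant is carried through all rules, including composition. Fold is then handled by a recursively defined family of functors and an induction on grades.

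We need none of this. When analysing a fold, we treat the folds inside it as black boxes, of which we know only that they are polyregular and go from high grades to low ones. There are two steps.
\begin{enumerate}
\item Lists are compared using monoids of bounded size, with one bound for each grade. For suitable bounds, the transition function preserves this equivalence. Hence regular properties of the last state are regular properties of the input.
\item Every element of the last state is named by a term that records how it was created. These terms have bounded depth, so they are tuples of input elements. The first step supplies the formulas that turn them into an interpretation.
\end{enumerate}
For completeness, we derive three string functions, instead of simulating the combinator calculus of~\cite{polyregular}. Apart from the equivalence of \mso\ and finite automata, the only result that we import is Theorem~\ref{thm:known}, on which~\cite{folding} also relies.

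\paragraph{Earlier work.}
The closest work is~\cite{folding}, and we know of no other proof or correction of its theorem. We take two ideas from it: following a few marked elements with a finite automaton, and representing a step of a fold by the first element of the current list item. Comparing words using all monoids of bounded size is standard in the profinite approach to automata~\cite{pin}. Our names are a form of origin information~\cite{origin}. The completeness proof follows the route of Nguyen, No\^us and Pradic~\cite{cfp}, who obtain the polyregular functions by composing the layered transducers of~\cite{marble}. List types and their string encodings come from~\cite{bdk}.

\section{Interpretations}

\subsection{List types}

A \emph{list type} is built from the unit type $1$ using products $\Sigma\times\Gamma$, co-products $\Sigma+\Gamma$ and lists $\Sigma^*$. Finite alphabets are types of the form $1+\dots+1$. An \emph{element} of a value is an occurrence in it of the unit value $\bullet$. A value with no elements, such as $[\,]$ or $([\,],[\,])$, is called \emph{empty}. As in~\cite[Section~2.2]{folding}, list items are nonempty; accordingly, an operation that would insert an empty item discards it.

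A value is viewed as a structure whose universe is its set of elements. Each product in the type contributes a unary relation for its left coordinate, and each list contributes the preorder that compares items. Each co-product contributes a relation for its tag, which is nullary outside lists and unary inside them. The \emph{first} element of a nonempty value is its leftmost one. A set of values is \emph{regular} if it is definable in \mso.

We also write values as strings. Put $\code(\bullet)=\bullet$, code a pair by concatenation, code a co-pair by its tag followed by the code of its content, and put
\[
\code([a_1,\dots,a_n]) \;=\; \langle\,\code(a_1);\ \cdots\ \code(a_n);\,\rangle .
\]
Every letter is annotated with the subexpression of the type that it comes from.

\subsection{Polyregular functions}

An \emph{\mso\ interpretation} consists of a polynomial functor $F(A)=A^{d_1}+\dots+A^{d_m}$, whose summands are called \emph{components}, and of \mso\ formulas. Given an input with universe $A$, the formulas select a subset of $F(A)$ as the output universe, and define the output relations on it. A function between list types is \emph{polyregular} if it is defined by such an interpretation.

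A \emph{sequential function} is computed by a deterministic finite automaton that outputs a word on each transition and at the end of the input. \emph{Iterated reverse} reverses each block between occurrences of a separator, as in $12\#345\mapsto 21\#543$. \emph{Squaring} is the function displayed in the introduction.

\begin{theorem}[{\cite[Theorem~4.4]{polyregular}, \cite[Theorem~7]{bkl}}]\label{thm:known}
A function between strings over finite alphabets is an \mso\ interpretation if and only if it is a composition of sequential functions, iterated reverse and squaring.
\end{theorem}

The following consequences for list types are routine.

\begin{lemma}\label{lem:basic}
A set of values is regular if and only if its codes form a regular language. Polyregular functions are closed under composition, products, co-products and map. Their preimages of regular sets are regular.
\end{lemma}
\begin{proof}
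The correct codes form a regular language. Coding and decoding are first-order interpretations whose components have dimension at most one (incorrect codes are decoded to a fixed value). Substitution of formulas translates \mso\ through such interpretations, and composes them on either side with any \mso\ interpretation. This proves the first statement, and reduces closure under composition to Theorem~\ref{thm:known}. The last statement follows, since a set is regular exactly when its characteristic function is polyregular.

For products and co-products, run the given interpretations on the relevant parts of the input. For map, use the functor $A\times F(A)$: the first coordinate is the first element of an item, and the formulas are relativized to this item.
\end{proof}

\section{The fold combinator}

\subsection{Graded types and derivations}

We recall the system of~\cite[Section~5.1]{folding}. A \emph{graded type} may also use the constructor $\bang$, which does not change the set of values. The \emph{grade} of an occurrence of $1$ in a type is the number of $\bang$ above it, and an element has the grade of the occurrence that it comes from.

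The \emph{structural primes} are the projections, the co-projections, the co-diagonal $\Sigma+\Sigma\to\Sigma$, and the bijections, in both directions, for commutativity and associativity of $\times$ and $+$ and for distributivity. The \emph{commutation primes} are
\[
\bang(\Sigma+\Gamma)\leftrightarrow\bang\Sigma+\bang\Gamma,\qquad
\bang(\Sigma\times\Gamma)\leftrightarrow\bang\Sigma\times\bang\Gamma,\qquad
\bang(\Sigma^*)\leftrightarrow(\bang\Sigma)^* .
\]
The remaining primes are listed below. All primes are available at all graded types.
\[
\begin{array}{ll@{\qquad}ll}
\Sigma^*\times\Sigma\to\Sigma^* & \text{append} &
\Sigma\to\Sigma\times\Gamma^* & \text{create empty}\\
\Sigma^*\to\Sigma^* & \text{reverse} &
(\Sigma\times\Gamma)^*\to\Sigma^*\times\Gamma^* & \text{list distribute}\\
\Sigma^{**}\to\Sigma^* & \text{concat} &
\bang\Sigma\to\bang\Sigma\times\Sigma & \text{absorption, } x\mapsto(x,x)
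\end{array}
\]
The combinators are composition, functoriality of $\times$, $+$, $\bang$ and $*$ (the last one is called \emph{map}), and safe fold:
\[
\frac{\bang^k1\to\Gamma\qquad \delta:\Gamma\times\Sigma\to\Gamma}{\bang^k(\Sigma^*)\to\Gamma}
\qquad\text{provided that all grades in $\Gamma$ are $<k$.}
\]
The value of the first premise is the \emph{initial state} $x_0$. On input $[a_1,\dots,a_n]$, the fold returns the \emph{last state} $x_n$, where $x_i=\delta(x_{i-1},a_i)$.

A function is \emph{strongly derivable} if it is obtained from the primes using the combinators. A function $\Sigma\to\Gamma$ between ungraded list types is \emph{weakly derivable} if it is strongly derivable in type $\bang^k\Sigma\to\Gamma$ for some $k$.

Three strongly derivable functions will be useful. Absorption and projection give $\bang\Sigma\to\Sigma$. Binary concatenation $\Sigma^*\times\Sigma^*\to\Sigma^*$ is obtained by creating an empty list of lists, appending both arguments, and applying concat. The third function is
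\begin{equation}\label{eq:new}
\Sigma\;\longrightarrow\;\Sigma\times(\bang\bang1)^*\;\longrightarrow\;\Sigma\times\bang\bang(1^*)\;\longrightarrow\;\Sigma\times\bang1 .
\end{equation}
Here we create an empty list, commute $\bang$ with $*$ twice, and apply safe fold with $k=2$. The state type is $\bang1$, the first premise is $\bang\bang1\to\bang1$, and the transition function is the projection $\bang1\times1\to\bang1$.

\subsection{On the danger of mapping a fold}

\begin{proposition}\label{prop:counter}
The function $1^*\to1^*$ that sends the list of length $n$ to the list of length $2^n$ is weakly derivable. It is not polyregular.
\end{proposition}
\begin{proof}
By~\eqref{eq:new}, we can strongly derive $1\to1\times\bang1\to1\times1$. Map, list distribute and binary concatenation now give the doubling function
\[
1^*\;\longrightarrow\;(1\times1)^*\;\longrightarrow\;1^*\times1^*\;\longrightarrow\;1^* .
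\]
Apply safe fold with $k=1$ and state type $1^*$. The initial state is $[\bullet]$, obtained from $\bang1\to1$ using create empty and append. The transition function forgets the letter and doubles the state. The result has type $\bang(1^*)\to1^*$ and computes $2^n$. Interpretations, on the other hand, have polynomial growth.
\end{proof}

The step of~\cite{folding} that fails is the assertion, in the appendix on soundness, that map preserves graded \mso\ interpretations. On an input type without $\bang$, such an interpretation adds only a bounded number of elements. This holds for $1\to1\times1$, but not for its map.

\section{Deriving polyregular functions}

We now exclude the pattern from the counterexample, and prove the theorem.

\begin{definition}
A derivation is \emph{improper} if it contains a fold, whose transition function is derived using a map, whose premise is derived using a fold with a nonempty initial state. All other derivations are \emph{proper}.
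\end{definition}

\begin{theorem}\label{thm:main}
For a function between ungraded list types, the following are equivalent:
\begin{enumerate}
\item it is polyregular;
\item it is weakly derivable by a proper derivation;
\item it is weakly derivable without map.
\end{enumerate}
\end{theorem}

The implication $3\Rightarrow2$ is trivial. Completeness is $1\Rightarrow3$, and soundness is $2\Rightarrow1$.

\subsection{Completeness}

In this section, no derivation uses the map combinator.

\paragraph{Programs.}
The structural primes let us write programs that take pairs apart, branch on tags and apply previously derived functions, as long as each variable is used at most once in each branch. These programs may also use constants of any graded type. Indeed, \eqref{eq:new} supplies as many values of types $1$ and $\bang1$ as we want, and every constant function $1\to\Gamma$ is derived by induction on $\Gamma$, using $1\to\bang1\to\bang\Gamma$ in the case of $\bang$. Any such program can be folded from any initial state, by taking $k$ large enough.

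Weakly derivable functions are closed under composition: given $f:\bang^k\Sigma\to\Gamma$ and $g:\bang^\ell\Gamma\to\Delta$, compose $\bang^\ell f$ with $g$. They are closed under products and co-products by the commutation primes, and they contain the diagonal by absorption. They are also closed under mapping: given $f$ as above, fold the function $\Gamma^*\times\bang^k\Sigma\to\Gamma^*$ that appends $f(a)$ to the state.

\paragraph{Strings.}
We derive the three kinds of functions from Theorem~\ref{thm:known}. A sequential function is a fold that stores the control state and the output so far, followed by appending the final word. For iterated reverse, the state is a pair of strings $(u,v)$, both initially empty. An ordinary letter $a$ changes it to $(u,av)$, the separator changes it to $(uv\#,\varepsilon)$, and at the end we return $uv$.

For squaring, let $\Theta$ be an alphabet with plain letters, underlined letters, and two markers $\#$ and $\$$. To \emph{expand} a marker is to replace each of its occurrences by the word formed by the underlined letters to its left, with the underlining removed. This is a fold with state $(u,v)\in\Theta^*\times\bang(\Theta^*)$, followed by projection to $u$. On the chosen marker, we copy $v$ by absorption and concatenate the copy to $u$. Any other letter is appended to $u$; if it is $\underline a$, we also append the constant $a$ to $v$. Squaring is now the following composition: apply the homomorphism $a\mapsto\#\underline a\$$, expand $\#$, reverse, expand $\$$, and reverse. The first expansion puts $a_1\cdots a_{i-1}$ before $\underline{a_i}$, and the second puts $a_{i+1}\cdots a_n$ after it.

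Thus all string-to-string polyregular functions are weakly derivable. It remains to pass to other types.

\begin{lemma}\label{lem:retract}
For every list type $\Sigma$ there are a finite alphabet $\Theta$ and weakly derivable functions $e:\Sigma\to\Theta^*$ and $d:\Theta^*\to\Sigma$ such that $d\circ e$ is the identity.
\end{lemma}
\begin{proof}
We use induction on $\Sigma$, with disjoint alphabets for the subexpressions and fresh markers. Erasing letters and enlarging the alphabet are sequential functions, and are left implicit. For $1$, use constants.

Encode a pair as $e_1(x)e_2(y)$. To decode, duplicate the string and apply $d_1\times d_2$.

Encode a value $x$ from the $i$-th summand as $e_i(x)\#_i$. To decode, use a fold with state in $\Theta^*+\Theta^*$, which copies its input and sets the tag to $i$ on reading $\#_i$. Then apply $d_1+d_2$.

Encode a list as $e_1(a_1)\#\cdots e_1(a_n)\#$, by mapping and concat. To decode, cut the string after each $\#$, using a fold with state in $\Theta^{**}\times\Theta^*$, and map $d_1$ over the blocks. Each block contains its $\#$, so none is discarded.
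\end{proof}

The functions $e$ and $d$ are polyregular by soundness, whose proof does not use this section. If $f:\Sigma\to\Gamma$ is polyregular, then so is the string function $f'=e_\Gamma\circ f\circ d_\Sigma$. Hence $f'$ is weakly derivable, and so is $f=d_\Gamma\circ f'\circ e_\Sigma$.

\subsection{Soundness}

From now on, we identify types that differ by commutation primes. A type is then simply a list type in which every occurrence of $1$ has a grade.

\begin{definition}
A \emph{call of level $k$} is a polyregular function such that all grades in its input type are $\ge k$ and all grades in its output type are $<k$. A \emph{circuit} is an expression built from primes and calls, using composition and functoriality of $\times$, $+$ and $*$, in which every call under a map sends empty values to empty values.
\end{definition}

\begin{proposition}\label{prop:fold}
The fold of a circuit $\delta:\Gamma\times\Sigma\to\Gamma$, from any initial state, is polyregular.
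\end{proposition}

This implies, by induction, that every proper derivation defines a polyregular function. The primes are polyregular by inspection, functoriality of $\bang$ does not change the function, and Lemma~\ref{lem:basic} covers the other combinators except fold. For a fold, cut the derivation of its transition function at the outermost folds. These are polyregular by induction, so they are calls. Those under a map have an empty initial state, and their only empty input is the empty list. Finally, push functoriality of $\bang$ down to the leaves: raising all grades by one turns primes into primes and calls into calls. What remains is a circuit, and the proposition applies.

We prove the proposition in two steps.

\paragraph{A finite equivalence.}
The first step concerns yes/no questions about the last state.

\begin{lemma}\label{lem:regular}
Consider a circuit $\delta:\Gamma\times\Sigma\to\Gamma$, an initial state, and a regular set $L\subseteq\Gamma$. The lists in $\Sigma^*$ whose last state is in $L$ form a regular set.
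\end{lemma}
\begin{proof}
Given positive integers $r_0,r_1,\dots$, to be chosen later, we define an equivalence $\sim$ on every type by induction. On units it is trivial. Pairs are compared coordinatewise, and co-pairs by tag and content. For lists, define an \emph{$\ell$-test} on a type $\Delta$ to be a function $h:\Delta\to M$, where $M$ is a monoid of size at most $r_\ell$, such that
\begin{itemize}
\item $h$ is constant on $\sim$-classes;
\item $h(a)$ is the identity of $M$ whenever $a$ has no element of grade $\ge\ell$.
\end{itemize}
Write $h^*([a_1,\dots,a_n])=h(a_1)\cdots h(a_n)$. Two lists in $\Delta^*$ are equivalent if they have the same value of $h^*$, for all $\ell$ and all $\ell$-tests $h$. Tests send empty values to the identity, so discarding empty items does not affect these products. We make three observations.

\medskip\noindent
(a) \emph{Every type has finitely many classes, and they are regular. If its grades are $<k$, then they depend only on $r_0,\dots,r_{k-1}$.}

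On such a type, $\ell$-tests with $\ell\ge k$ are trivial. By induction on the type, there are finitely many other tests up to isomorphism, and their products can be evaluated in \mso.

\medskip\noindent
(b) \emph{Let $X$ be a regular subset of a type whose grades are $\ge k$. If $r_k$ is large enough, then $X$ is a union of classes, whatever the other $r_\ell$ are.}

Take a morphism $\mu$ into a finite monoid $M$ that recognizes the codes of $X$, and also recognizes whether a string contains $\bullet$. Let $r_k\ge|M|$. We show by induction on subexpressions of the type that $\mu(\code(x))$ depends only on the class of $x$. Only the case of a list type $\Delta^*$ needs an argument. For $a\in\Delta$, let $h(a)$ be $\mu(\code(a);)$ if $a$ is nonempty, and the identity otherwise. By induction, $h$ is constant on classes. It is a $k$-test, because every nonempty $a$ has an element of grade $\ge k$. Finally, $h^*(x)$ determines $\mu(\code(x))$.

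\medskip\noindent
(c) \emph{A circuit preserves $\sim$ if all its calls do.}

This is clear for the structural primes and create empty, and it is preserved by composition, $\times$ and $+$. Append multiplies $h^*(x)$ by $h(a)$. For reverse, use the opposite monoid. For concat, note that if $h$ is an $\ell$-test on $\Delta$, then $h^*$ is an $\ell$-test on $\Delta^*$.

Consider the map of a function $f$ that preserves $\sim$. Suppose that $f$ \emph{does not raise grades}: for all $\ell$, if $a$ has no element of grade $\ge\ell$, then neither does $f(a)$. Then $h\circ f$ is an $\ell$-test whenever $h$ is, and so the map of $f$ preserves $\sim$. Primes do not raise grades, nor do calls that send empty values to empty values, nor do circuits built from these. This covers every map in a circuit.

The same argument covers the two remaining primes. Each coordinate of list distribute is the map of a projection. The first coordinate of absorption is the identity, and the second is built by functoriality from the functions $\bang^{j+1}1\to\bang^j1$, which preserve $\sim$ and do not raise grades.

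\medskip
We now choose the bounds in increasing order of $k$. By (b), choose $r_0$ so that $L$ is a union of classes. Suppose that $r_0,\dots,r_{k-1}$ have been chosen, and consider the calls of level $k$ in $\delta$. By (a), the classes in their output types are already determined. The preimages of these classes are finitely many regular sets, by Lemma~\ref{lem:basic}. By (b), choose $r_k$ so that all these preimages are unions of classes.

All calls now preserve $\sim$, and by (c) so does $\delta$. Therefore $\delta$ induces a finite automaton with states $\Gamma/{\sim}$ and letters $\Sigma/{\sim}$, whose last state tells us if $x_n\in L$. Since the classes in $\Sigma$ are regular, this automaton can be simulated in \mso.
\end{proof}

\paragraph{Names.}
In the second step, we represent the elements of the last state by terms.

Give each occurrence of absorption in $\delta$ its own unary function symbol. For each occurrence of a call, fix an interpretation that defines it, and give each component $A^d$ its own symbol of arity $d$. For calls under a map, we can avoid arity zero. Indeed, such a call produces elements only when its input is nonempty, so a component $A^0$ can be replaced by a component $A^1$ that uses only the first input element.

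If the input elements of a circuit are named by terms, then we name its output elements as follows. Primes other than absorption only move or delete elements, and the names go with them. An absorption with symbol $\sigma$ keeps the names in its first coordinate, and gives the name $\sigma(t)$ to the copy of $t$. A call gives the name $\sigma(t_1,\dots,t_d)$ to the element that is represented, in component $\sigma$, by the elements named $t_1,\dots,t_d$.

\begin{lemma}\label{lem:names}
If the input names of a circuit are distinct and do not use its symbols, then the output names are distinct.
\end{lemma}
\begin{proof}
The input names can be regarded as distinct variables. We use induction on the circuit. The statement is clear for primes, calls and co-products. In a composition, the output names of the first circuit satisfy the assumption for the second. In a product, the two sides share neither symbols nor variables. Under a map there are no symbols of arity zero, so each output name contains a variable, which identifies the item that it comes from.
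\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Consider the run $x_0,\dots,x_n$ on an input $[a_1,\dots,a_n]$. Let the elements of $x_0$ and of the input be their own names. In step $i$, use a fresh copy $\sigma^i$ of each symbol $\sigma$; we call $i$ its \emph{stamp}. By Lemma~\ref{lem:names}, the elements of $x_n$ have distinct names. A symbol is applied only when creating an element whose grade is smaller than the grades of all its arguments. Hence, if $K$ exceeds all grades that appear in $\delta$, the name of an element of grade $j$ has depth at most $K-j$.

The \emph{pattern} of a name is obtained by erasing its stamps and replacing its input elements by a placeholder. There are finitely many patterns of depth at most $K$. A name is described by its pattern and a tuple of input elements: one for each placeholder, and the first element of $a_i$ for each occurrence of a stamp $i$. This embeds the universe of $x_n$ in a polynomial functor with one component per pattern.

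It remains to give the formulas. Fix an output relation $R$ of arity $m$, and fix $m$ patterns. Given parameters that describe terms $t_1,\dots,t_m$ with these patterns, we must express in \mso\ that
\begin{equation}\label{eq:goal}
\text{$x_n$ has elements named $t_1,\dots,t_m$, and they satisfy $R$.}
\end{equation}
The universe formula is the case where $m=1$ and $R$ is ``true'', together with the check that stamps are represented by first elements of items.

Let $V$ be the disjoint union of the sets of nodes in the $m$ patterns. The \emph{colour} of a term $s$ is the set of nodes in $V$ at which the corresponding subterm of $t_1,\dots,t_m$ equals $s$. Colour every element by the colour of its name. Let $P_i\subseteq V$ be the set of nodes with stamp $i$. Colours can be computed without knowing the names:
\begin{quote}
the colour of $\sigma^i(s_1,\dots,s_d)$ consists of the nodes in $P_i$ with label $\sigma$ whose $j$-th child belongs to the colour of $s_j$, for all $j$.
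\end{quote}
Coloured values form types $\widehat\Gamma$ and $\widehat\Sigma$, in which each unit is replaced by a co-product of units of the same grade, one per colour. For each possible value $P$ of $P_i$, the coloured step $\widehat\Gamma\times\widehat\Sigma\to\widehat\Gamma$ is again a circuit. To obtain it from $\delta$, follow each absorption by a recolouring of the copy, which is built from structural primes by functoriality. Also, let each call colour its output by the rule above, which keeps it an \mso\ interpretation. Branching on $P$ gives a single circuit, whose letters are pairs $(P,\widehat a)$, represented in the type $\sum_{P\subseteq V}\widehat\Sigma$.

The coloured initial state depends only on the patterns. Condition~\eqref{eq:goal} is a regular property of the coloured last state: there are elements $u_1,\dots,u_m$ that satisfy $R$, such that the colour of $u_j$ contains the root of the $j$-th pattern. By Lemma~\ref{lem:regular}, it is therefore defined by an \mso\ sentence on the list
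\[
[(P_1,\widehat a_1),\dots,(P_n,\widehat a_n)] .
\]
This list has the same universe as the input, and its relations are first-order definable from the input and the parameters. Substituting these definitions gives the formula for~\eqref{eq:goal}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Perspectives}

We end with two remarks on the other systems in~\cite{folding}.

The reduced system from Section~5.2 of that paper has no map, and its two additional primes are derivable here without map. Its soundness therefore follows from Theorem~\ref{thm:main} with no side condition.

The systems for linear regular functions on strings and trees, in Section~6 of that paper, replace absorption by $\bang\Sigma\to\Sigma\times\Sigma$. Proposition~\ref{prop:counter} uses absorption only to obtain $\bang\Sigma\to\Sigma$, so these systems also need a correction when they include map. We expect that properness is sufficient there as well, but we have not proved it.

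\end{document}
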